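\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Remark}{Remark}[section]
\newtheorem{Definition}{Definition}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Id}{\mathrm{Id}}

\begin{document}

\title[A short proof of the phase transitions]{A short proof of the sharp phase transitions for the almost Mathieu operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Avila, You and Zhou proved that the almost Mathieu operator passes from singular continuous spectrum to Anderson localization at $|\lambda|=e^{\beta(\alpha)}$. We give a short direct proof. The trace estimate that excludes eigenvalues below the threshold also yields localization above it, after a single Lagrange interpolation. The proof needs no reducibility, duality, resolvent expansion or analysis of resonant sites.
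\end{abstract}

\maketitle

\section{Main results}

We study the spectral type of the almost Mathieu operator on $\ell^2(\Z)$,
\[
(H_{\lambda,\alpha,\theta}u)_m=u_{m+1}+u_{m-1}+2\lambda\cos2\pi(\theta+m\alpha)\,u_m ,
\]
with coupling $\lambda\in\R$, frequency $\alpha\in\R\setminus\Q$ and phase $\theta\in\T=\R/\Z$. Let $p_n/q_n$ be the convergents of $\alpha$, and put
\[
\beta=\beta(\alpha)=\limsup_{n\to\infty}\frac{\ln q_{n+1}}{q_n}.
\]
Our aim is a simple proof of the main theorem of Avila, You and Zhou \cite{AYZ}.

\begin{Theorem}\label{main}
Suppose that $0<\beta(\alpha)<\infty$.
\begin{enumerate}
\item For $|\lambda|<1$ and every $\theta$, the spectrum of $H_{\lambda,\alpha,\theta}$ is purely absolutely continuous.
\item For $1\le|\lambda|<e^\beta$ and every $\theta$, it is purely singular continuous.
\item For $|\lambda|>e^\beta$ and almost every $\theta$, it is pure point and the eigenfunctions decay exponentially.
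\end{enumerate}
\end{Theorem}

\begin{Remark}
The new argument is the proof of (3). It gives an explicit set of phases and every decay rate below $\ln|\lambda|-\beta$; see Theorem \ref{al}.
\end{Remark}

\begin{Remark}
Part (1) is due to Avila \cite{Av} and is quoted without proof in \cite{AYZ}. Section \ref{sac} contains a short version of his argument, which the other sections do not use.
\end{Remark}

Since $H_{-\lambda,\alpha,\theta}=H_{\lambda,\alpha,\theta+1/2}$ and $\lambda=0$ gives the free Laplacian, we assume $\lambda>0$ from now on.

Let us recall the background. Aubry and Andr\'e \cite{AA} predicted pure point spectrum for all $\lambda>1$. Avron and Simon \cite{AS} disproved this for very Liouvillean $\alpha$ using Gordon's lemma \cite{G}. Jitomirskaya proved it for Diophantine $\alpha$ and almost every $\theta$ \cite{J99}, and she conjectured the threshold $e^\beta$ \cite{J95}. Localization was then obtained for $\ln\lambda>16\beta/9$ \cite{AJ} and for $\ln\lambda>3\beta/2$ \cite{LY}.

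Two routes to the sharp threshold are known. The first, that of \cite{AYZ}, reduces the dual cocycle by Avila's almost reducibility theorem and a KAM scheme for Liouvillean frequencies. It then shows that the resulting eigenfunctions are complete. Jitomirskaya and Kachkovskiy \cite{JK} gave a soft argument for this last step, with reducibility as an input.

The second route is due to Jitomirskaya and Liu \cite{JL}. It estimates Green's functions at sites far from $q_n\Z$ and iterates the resolvent identity. The outcome is fed into a second estimate at sites near $q_n\Z$, which is iterated in turn. This gives more than we prove here, namely a larger set of phases and the exact asymptotics of eigenfunctions. The division into resonant and nonresonant sites persists in recent work \cite{Liu,HW,JLS}. Han \cite{Han} treats the strongly resonant regime by locating the zeros of the trace of the $q_n$-step transfer matrix.

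Our proof is closest to the second route. Lagrange interpolation of determinants comes from \cite{J99}, nodes in two blocks of length $q_n$ from \cite{AJ,JL}, and the use of local maxima of a solution from \cite{JL}. The sharp Cayley--Hamilton estimate is that of \cite{AYZ}. The step which appears to be new is Proposition \ref{small}: near a local maximum, this estimate makes the determinants small enough to beat the small divisor, with no prior knowledge of decay. As a result, all sites are treated alike and nothing is iterated. Apart from textbook facts, the proofs of (2) and (3) use only the value of the Lyapunov exponent, Furman's uniform bound, and the known absence of absolutely continuous spectrum for $\lambda\ge1$.

\section{Preliminaries}

\subsection{Continued fraction expansion}
Let $\|x\|_\T=\operatorname{dist}(x,\Z)$. Recall that $q_{n+1}=a_{n+1}q_n+q_{n-1}$ with integers $a_{n+1}\ge1$, and that
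\begin{equation}\label{cf}
\|q_n\alpha\|_\T\le\frac1{q_{n+1}},\qquad
\|j\alpha\|_\T>\frac1{2q_{n+1}}\quad\text{for }0<|j|<q_{n+1}.
\end{equation}

Throughout, $q=q_n$ and $q'=q_{n+1}$ are consecutive denominators. We write $X\lesssim Y$ if for every $\epsilon>0$ we have $X\le C_\epsilon e^{\epsilon q}Y$, where $C_\epsilon$ is independent of $n$ and of the phases, sites and energies that vary in the statement. For example, $q\lesssim1$ and $q'\lesssim e^{\beta q}$.

A \emph{block} is a set of $q$ consecutive integers. The next lemma is the lower bound in \cite[Lemma 9.7]{AJ}.

\begin{Lemma}\label{sine}
Let $I$ be a block, let $x\in\T$, and let $j_0$ minimize $\|x+j\alpha\|_\T$ over $j\in I$. Then
\[
\prod_{j\in I\setminus\{j_0\}}|2\sin\pi(x+j\alpha)|\ge\frac1{8q^2}.
\]
\end{Lemma}

\begin{proof}
By \eqref{cf} the points $x+j\alpha$, $j\in I$, are $1/(2q)$-separated. Since $|2\sin\pi t|\ge4\|t\|_\T$, every factor in the product is at least $1/q$. The function $f(t)=\ln\max\{|2\sin\pi t|,1/q\}$ has nonnegative mean and variation $2\ln(2q)$ on $\T$. The Denjoy--Koksma inequality
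\[
\Big|\sum_{j\in I}f(x+j\alpha)-q\int_\T f\Big|\le\operatorname{Var}f
\]
shows that the sum is at least $-2\ln(2q)$. The term $j=j_0$ is at most $\ln2$.
\end{proof}

\subsection{Almost Mathieu cocycle}
For $E\in\R$ and $m\ge1$ set
\[
A(x)=\begin{pmatrix}E-2\lambda\cos2\pi x&-1\\1&0\end{pmatrix},\qquad
A_m(x)=A(x+(m-1)\alpha)\cdots A(x),
\]
and let $A_0=\Id$, $A_{-m}(x)=A_m(x-m\alpha)^{-1}$. If $H_{\lambda,\alpha,\theta}u=Eu$, then the vectors $U(m)=(u_m,u_{m-1})^T$ satisfy $U(l+m)=A_m(\theta+l\alpha)U(l)$. Let $\Sigma$ be the spectrum, which is the same for all $\theta$, and let
\[
L=\max\{0,\ln\lambda\}.
\]

\begin{Theorem}[\cite{BJ,F}]\label{bjf}
For $E\in\Sigma$ the Lyapunov exponent equals $L$, and $\frac1m\ln\sup_x\|A_m(x)\|\to L$ as $m\to\infty$.
\end{Theorem}

Given $\epsilon>0$ and $E\in\Sigma$, there is therefore an $m$ with $\sup_x\|A_m(x)\|<e^{(L+\epsilon)m}$. This inequality is an open condition on the frequency and the energy. Submultiplicativity and compactness of $\Sigma$ then give
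\begin{equation}\label{upper}
\|A_m(x)\|\le C_\epsilon e^{(L+\epsilon)|m|},\qquad m\in\Z,\ x\in\T,
\end{equation}
for all frequencies and energies in an $\epsilon$-dependent neighborhood of $\{\alpha\}\times\Sigma$.

\subsection{Trace estimates}
Put
\[
T(x)=\tr A_q(x),\qquad \omega=e^{Lq}/q'.
\]

\begin{Lemma}\label{trace}
For $E\in\Sigma$ and $x\in\T$,
\begin{align}
\|A_q(x+q\alpha)-A_q(x)\|&\lesssim\omega,\label{t1}\\
|T(x+\alpha)-T(x)|&\lesssim\omega,\label{t2}\\
\|A_q(x)+A_{-q}(x)-T(x)\Id\|&\lesssim\omega.\label{t3}
\end{align}
\end{Lemma}

\begin{proof}
As $A_q$ is a trigonometric polynomial of degree $q$, Bernstein's inequality bounds its derivative by $2\pi q\sup\|A_q\|\lesssim e^{Lq}$. With \eqref{cf} this gives \eqref{t1}. By cyclicity of the trace,
\[
T(x+\alpha)-T(x)=\tr\big[(A(x+q\alpha)-A(x))A_{q-1}(x+\alpha)\big],
\]
which gives \eqref{t2}. By Cayley--Hamilton, the matrix in \eqref{t3} equals $A_q(x-q\alpha)^{-1}-A_q(x)^{-1}$. On $SL(2,\R)$ the inverse is the adjugate, which is a linear isometry. So \eqref{t3} follows from \eqref{t1}.
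\end{proof}

\section{Singular continuous spectrum}

This section proves Theorem \ref{main}(2), in the following form. The argument is that of \cite{AYZ}, without the periodic approximants.

\begin{Theorem}
If $1\le\lambda<e^\beta$, then the spectrum of $H_{\lambda,\alpha,\theta}$ is purely singular continuous for every $\theta$.
\end{Theorem}

\begin{proof}
For $\lambda>1$ the Lyapunov exponent is positive on $\Sigma$, which excludes absolutely continuous spectrum for every phase \cite{S,LS}. For $\lambda=1$ the set $\Sigma$ has measure zero, because $\beta>0$ forces the $a_n$ to be unbounded \cite{La}.

Suppose that $u\in\ell^2(\Z)$ is an eigenfunction. Pass to a subsequence with $(\ln q')/q\to\beta$. Since $L<\beta$, the left sides in Lemma \ref{trace} tend to zero. Applying \eqref{t3} at $\theta$ and at $\theta+q\alpha$, we get
\[
U(q)+U(-q)-T(\theta)U(0)\to0,\qquad U(2q)+U(0)-T(\theta+q\alpha)U(q)\to0 .
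\]
The first relation gives $T(\theta)\to0$, and then $T(\theta+q\alpha)\to0$ by \eqref{t1}. The second now gives $U(0)=0$, a contradiction.
\end{proof}

\section{Anderson localization}

Let $\Theta$ be the set of phases $\theta$ such that
\begin{equation}\label{phase}
\inf_{j\in\Z}\,(1+|j|)^{1+\epsilon}\|2\theta+j\alpha\|_\T>0\qquad\text{for every }\epsilon>0.
\end{equation}
It is invariant under $\theta\mapsto\theta+\alpha$ and has full measure by the Borel--Cantelli lemma. Theorem \ref{main}(3) is thus contained in the following statement.

\begin{Theorem}\label{al}
Let $0\le\beta<\infty$, $\lambda>e^\beta$ and $\theta\in\Theta$. Then $H_{\lambda,\alpha,\theta}$ has pure point spectrum, and every eigenfunction is $O(e^{-c|m|})$ for each $c<\ln\lambda-\beta$.
\end{Theorem}

Fix $0<c<L-\beta$, an energy $E\in\Sigma$, and a nonzero real solution $u$ of $H_{\lambda,\alpha,\theta}u=Eu$.

\begin{Definition}
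A site $y\in\Z$ is a \emph{peak} if $\|U(y+m)\|\le e^{c|m|}\|U(y)\|$ for all $m\in\Z$.
\end{Definition}

\begin{Proposition}\label{finite}
There are only finitely many peaks.
\end{Proposition}

\begin{proof}[Proof of Theorem \ref{al}]
By Schnol's theorem \cite{B}, the spectral measures are carried by those $E\in\Sigma$ that admit a nonzero polynomially bounded solution $u$, which we may take real. Given $m$, let $y$ maximize $l\mapsto\|U(l)\|e^{-c|l-m|}$. The triangle inequality shows that $y$ is a peak, and comparison with $l=m$ gives
\[
\|U(m)\|\le\|U(y)\|e^{-c|y-m|}.
\]
By Proposition \ref{finite}, $y$ ranges over a finite set, so $\|U(m)\|\le Ce^{-c|m|}$. In particular the spectral measures are carried by the countable set of eigenvalues.
\end{proof}

To prove Proposition \ref{finite}, let $D(z)$ be the determinant of $E-H_{\lambda,\alpha,z}$ restricted to $[-q+1,q-1]$. It has two standard properties.
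\begin{itemize}
\item[(D1)] $-D(z)$ is the upper right entry of $A_{2q}(z-q\alpha)$.
\item[(D2)] $D(z)$ is a polynomial in $2\cos2\pi z$ of degree $2q-1$ with leading coefficient $(-\lambda)^{2q-1}$.
\end{itemize}
The first is the three-term recursion for determinants. The second holds because the reflection $m\mapsto-m$ shows that the trigonometric polynomial $D$ is even.

We will recover the leading coefficient from the values of $D$ on two blocks, placed around two peaks. The interpolation loses one factor $q'$, by Lemma \ref{nodes}. The next proposition gains that factor and an exponentially small one besides.

Put $\gamma=L-c>\beta$, and fix $0<\sigma\le1/4$ with $\gamma(1-2\sigma)\ge\beta$. Then
\begin{equation}\label{sigma}
e^{-\gamma(1-2\sigma)q}\lesssim1/q',\qquad\text{and in particular}\qquad 1\le e^{cq}\lesssim\omega.
\end{equation}

\begin{Proposition}\label{small}
For every peak $y$ and every integer $t$ with $|t|\le3q/4$,
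\[
|D(\theta+(y+t)\alpha)|\lesssim e^{(2L-\gamma\sigma)q}/q'.
\]
\end{Proposition}

\begin{proof}
Put $x=\theta+y\alpha$ and $v=U(y)/\|U(y)\|$, so that $\|A_m(x)v\|\le e^{c|m|}$ for all $m$. We first draw two consequences.

\emph{Transfer matrices across a peak are small.} Complete $v$ to an orthonormal basis $v,w$ with $\det(v,w)=1$. For $0\le a,b\le2q$,
\[
A_{a+b}(x-a\alpha)=\big(A_b(x)v,\ A_b(x)w\big)\big(A_{-a}(x)v,\ A_{-a}(x)w\big)^{-1}.
\]
The two rows of the inverse have norms $\|A_{-a}(x)w\|$ and $\|A_{-a}(x)v\|$, in this order. Using \eqref{upper} for $w$, we obtain
\begin{equation}\label{across}
\|A_{a+b}(x-a\alpha)\|\lesssim e^{cb+La}+e^{Lb+ca}\le2e^{L(a+b)-\gamma\min\{a,b\}}.
\end{equation}

\emph{Traces near a peak are small.} Applying the matrix in \eqref{t3} to $v$ gives $|T(x)|\lesssim e^{cq}+\omega\lesssim\omega$. Then \eqref{t2} gives
\begin{equation}\label{near}
|T(x+m\alpha)|\lesssim\omega\qquad\text{for }|m|\le2q.
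\end{equation}

Now let $M_+=A_q(x+t\alpha)$ and $M_-=A_q(x+(t-q)\alpha)$. By (D1) it suffices to bound $M_+M_-=A_{2q}(x+(t-q)\alpha)$.

If $|t|\le\sigma q$, then \eqref{across} with $a=q-t$, $b=q+t$ and \eqref{sigma} give
\[
\|M_+M_-\|\lesssim e^{2Lq-\gamma(1-\sigma)q}\lesssim e^{(2L-\gamma\sigma)q}/q'.
\]

If $\sigma q<|t|\le3q/4$, then one of the two factors crosses the peak well inside its range. Indeed, apply \eqref{across} with $(a,b)=(q-t,t)$ if $t>0$, and with $(a,b)=(-t,q+t)$ if $t<0$. In both cases $\min\{a,b\}\ge\sigma q$, so
\[
\min\{\|M_+\|,\|M_-\|\}\lesssim e^{(L-\gamma\sigma)q}.
\]
The Cayley--Hamilton theorem gives the two identities
\begin{align*}
M_+M_-+\Id&=\big(M_+-M_-+(\tr M_-)\Id\big)M_-\\
&=M_+\big(M_--M_++(\tr M_+)\Id\big).
\end{align*}
Both brackets have norm $\lesssim\omega$, by \eqref{t1} and \eqref{near}. Hence
\[
\|M_+M_-\|\lesssim1+\omega e^{(L-\gamma\sigma)q}\lesssim e^{(2L-\gamma\sigma)q}/q'.\qedhere
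\]
\end{proof}

The choice of nodes is pure arithmetic. Write $\xi_j=2\cos2\pi(\theta+j\alpha)$.

\begin{Lemma}\label{nodes}
For every integer $y$ with $|y|$ large, there are consecutive denominators $q,q'$ with $|y|\le2q'$, and disjoint blocks
\[
I_0\subset[-3q/4,3q/4],\qquad I_1\subset[y-3q/4,\,y+3q/4],
\]
such that, uniformly in $y$ and in $i\in I_0\cup I_1$,
\[
\Pi_i:=\prod_{j\in(I_0\cup I_1)\setminus\{i\}}|\xi_i-\xi_j|\gtrsim1/q'.
\]
\end{Lemma}

\begin{proof}
Choose $k$ with $q_k\le2|y|<q_{k+1}$. If $q_{k+1}\ge2q_k$, take $(q,q')=(q_k,q_{k+1})$. Otherwise take $(q,q')=(q_{k-1},q_k)$; then $q_{k+1}=q+q'$ and $|y|<q'$. In both cases $Y=\max\{|y|,q\}$ satisfies
\[
0\le Y-|y|\le q/2,\qquad Y+q\le q_{k+1}\le2q'.
\]
For $y>0$, let $I_0$ be the block starting at $-\lfloor(q+Y-y)/2\rfloor$, and let $I_1=I_0+Y$. For $y<0$, take the negatives of the blocks built for $|y|$. These blocks are disjoint and lie in the required intervals.

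For $i,j\in I_0\cup I_1$ we have $|i-j|<q_{k+1}$ and $|i+j|\le4q'$. By \eqref{cf}, \eqref{phase} and $q'\lesssim e^{\beta q}$,
\begin{equation}\label{each}
\|(i-j)\alpha\|_\T\ge\frac1{4q'}\quad(i\ne j),\qquad\|2\theta+(i+j)\alpha\|_\T\gtrsim\frac1{q'}.
\end{equation}
Fix $i$, let $I'$ be the block that does not contain $i$, and put
\[
d_l=\min_{j\in I_l}\|2\theta+(i+j)\alpha\|_\T\quad(l=0,1),\qquad d_2=\min_{j\in I'}\|(i-j)\alpha\|_\T .
\]
We have
\[
|\xi_i-\xi_j|=|2\sin\pi(i-j)\alpha|\,|2\sin\pi(2\theta+(i+j)\alpha)|.
\]
Apply Lemma \ref{sine} to each of the two sines on each of the two blocks. For the first sine on the block containing $i$, the omitted index is $j_0=i$. For the second sine on that block, the factor $j=i$ is absent from $\Pi_i$, which costs at most a factor $2$. Thus
\[
\Pi_i\gtrsim d_0d_1d_2 .
\]

Each $d_l$ is $\gtrsim1/q'$ by \eqref{each}, so it remains to show that two of them are $\gtrsim1$. They have the form $\|\zeta+r\alpha\|_\T$ with $|r|\le3q/2$, where $\zeta$ runs through three different entries of the list
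\[
2\theta,\qquad 2\theta+y\alpha,\qquad 2\theta+2y\alpha,\qquad y\alpha .
\]
For any two entries, $2\theta$ is an integer combination of them whose coefficients have absolute values summing to at most $3$:
\[
2\theta=(2\theta+y\alpha)-y\alpha=(2\theta+2y\alpha)-2y\alpha=2(2\theta+y\alpha)-(2\theta+2y\alpha).
\]
Therefore, whenever $l\ne l'$,
\[
3\max\{d_l,d_{l'}\}\ge\min_{|r|\le5q}\|2\theta+r\alpha\|_\T\gtrsim1,
\]
where the last step is \eqref{phase}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{finite}]
If there is a peak, we may shift $\theta$ by a multiple of $\alpha$ and assume that $0$ is one. Let $y$ be a peak with $|y|$ large, and take $q,q',I_0,I_1$ from Lemma \ref{nodes}. Proposition \ref{small}, applied to the peaks $0$ and $y$, bounds $D(\theta+i\alpha)$ at all $2q$ sites $i\in I_0\cup I_1$. By (D2) and Lagrange's formula for the leading coefficient,
\[
e^{L(2q-1)}\le\sum_{i\in I_0\cup I_1}\frac{|D(\theta+i\alpha)|}{\Pi_i}\lesssim e^{(2L-\gamma\sigma)q}.
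\]
So $e^{\gamma\sigma q}\lesssim1$, which bounds $q$ independently of $y$. Since $|y|\le2q'$, it also bounds $y$.
\end{proof}

\section{Absolutely continuous spectrum}\label{sac}

Finally we prove Theorem \ref{main}(1). The idea of averaging over elliptic rotations is Avila's cancellation argument \cite{Av}. We phrase it in terms of matrix spectral measures.

\begin{Theorem}\label{ac}
If $\beta>0$ and $0<\lambda<1$, then the spectrum of $H_{\lambda,\alpha,\theta}$ is purely absolutely continuous for every $\theta$.
\end{Theorem}

Fix $\theta$. Let $\mathcal M$ be the $2\times2$ matrix spectral measure of the cyclic pair $\delta_0,\delta_{-1}$, and let $W(E)$ be the density of its absolutely continuous part. Since $\mathcal M(\R)=\Id$, we must show that $\frac12\int\tr W\,dE\ge1$. The matrix spectral measure of $\delta_m,\delta_{m-1}$ is $A_m(\theta)\,d\mathcal M\,A_m(\theta)^T$, so
\begin{equation}\label{mass}
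\int\tr\big(A_m(\theta)WA_m(\theta)^T\big)\,dE\le2\qquad\text{for all }m.
\end{equation}
We use three known facts.

(a) \emph{Kotani theory.} Let $g_\pm$ be the Green's functions of the restrictions to $[0,\infty)$ and $(-\infty,-1]$, evaluated at their endpoints and at $E+i0$. Since the Lyapunov exponent vanishes on $\Sigma$, the operator is reflectionless there: $g_+\overline{g_-}=1$ a.e.\ on $\Sigma$. This holds for almost every $\theta$ by \cite{S}, and then for every $\theta$ because the property is closed under bounded pointwise limits of potentials \cite{R}. The Borel transform of $\mathcal M$ is the inverse of $\left(\begin{smallmatrix}1/g_+&1\\1&1/g_-\end{smallmatrix}\right)$. Hence, a.e.\ on $\Sigma$,
\[
\det W=\frac{\Im g_+\,\Im g_-}{\pi^2|1-g_+g_-|^2}=\frac1{4\pi^2}.
\]

(b) \emph{Rational frequencies} \cite{AMS}. Let $p=p_n$, and let $\Sigma_n$ be the union over all phases of the spectra at frequency $p/q$. It consists of at most $q$ intervals, its Hausdorff distance to $\Sigma$ is at most $r_n=C|\alpha-p/q|^{1/2}$, and
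\[
4-4\lambda\le|\Sigma_n|\le4-4\lambda+4\pi\lambda^{q/2}.
\]
Letting $n\to\infty$ gives $|\Sigma|\ge4-4\lambda$. Both $\Sigma$ and $\Sigma_n$ lie in the $r_n$-neighborhood of $\Sigma_n$, so
\begin{equation}\label{gaps}
|\Sigma_n\setminus\Sigma|\le4\pi\lambda^{q/2}+2qr_n .
\end{equation}

(c) \emph{Floquet theory} \cite{T}. Let $M=M(E)$ be the $q$-step transfer matrix of $\widetilde H=H_{\lambda,p/q,\theta}$ starting at the origin. Where $\tr M=2\cos\varphi$ with $0<\varphi<\pi$, write $M=BRB^{-1}$, with $B\in SL(2,\R)$ and $R$ a rotation by $\pm\varphi$. The matrix spectral measure of $\widetilde H$ is $\frac1{2\pi}BB^T\,dE$ on this set and vanishes elsewhere. Thus $d\nu=\frac1{4\pi}\tr(BB^T)\,dE$ is a probability measure. The polynomial $\tr M$ evaluated at $\widetilde H$ is the sum of the shifts by $q$ and $-q$ \cite{DKS}, so $\varphi$ is uniformly distributed under $\nu$.

\begin{proof}[Proof of Theorem \ref{ac}]
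Fix a small $\eta>0$ and an integer $K\ge1/(\eta\sin\eta)$. Let $q\to\infty$ along a subsequence on which $q'$ is exponentially large in $q$. Put
\[
G_0=\{E:\eta\le\varphi\le\pi-\eta\}\subset\Sigma_n,\qquad G=G_0\cap\Sigma .
\]
We have $M-M^{-1}=\pm2\sin\varphi\,BB^TJ$, where $J$ is the rotation by $\pi/2$. Since $L=0$, the bound \eqref{upper} gives $\|B\|^2\le\|M\|/\sin\eta\lesssim1$ on $G_0$. The right side of \eqref{gaps} is exponentially small, so $\nu(G)\ge1-\eta-o(1)$.

For $E\in G$ and $0\le j<K$, telescoping and \eqref{upper} give $\|A_{jq}(\theta)-M^j\|\lesssim1/q'$ and $\|M^{-j}\|\lesssim1$. Hence $A_{jq}(\theta)M^{-j}\to\Id$ uniformly, and \eqref{mass} yields
\begin{equation}\label{mass2}
\int_G\tr\big(M^jW(M^j)^T\big)\,dE\le2+o(1).
\end{equation}

Write $W=\frac1{2\pi}BXB^T$ on $G$. By (a), the positive matrix $X$ has eigenvalues $s$ and $1/s$ for some $s=s(E)\le1$. Conjugation by $R$ turns the traceless part of $X$ through the angle $\pm2\varphi$. Averaging over $K$ steps therefore multiplies its norm by at most $1/(K\sin\varphi)\le\eta$, and
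\[
\frac1K\sum_{j=0}^{K-1}R^jXR^{-j}\ge(1-\eta)\,\frac{s+1/s}2\,\Id .
\]
Averaging \eqref{mass2} over $j$ now gives $(1-\eta)\int_G(s+1/s)\,d\nu\le2+o(1)$. Since $(1-s)^2\le s+1/s-2$, it follows that $\int_G(1-s)^2\,d\nu\le C\eta+o(1)$ with an absolute constant $C$. Finally $W\ge\frac s{2\pi}BB^T$ on $G$, so
\[
\frac12\int\tr W\,dE\ge\int_Gs\,d\nu\ge1-\eta-\sqrt{C\eta}-o(1).
\]
Let $q\to\infty$ and then $\eta\to0$.
\end{proof}

\end{document}
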